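\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newenvironment{pf}{\noindent{\it Proof:}}{\hfill$\square$\vspace{3mm}}

\title{\Large\bf Quaternionic K\"ahler manifolds with two ends\\
and maximal bottom of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a complete quaternionic K\"ahler $4n$-manifold of scalar curvature
$-16n(n+2)$ the bottom of the spectrum is at most $(2n+1)^2$. Kong, Li and Zhou
determined the manifolds with more than one end which attain this bound,
assuming bounded curvature. We determine them without that assumption. Up to a
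finite covering they are products of a line with $3$-torus bundles over compact
hyper-K\"ahler orbifolds, with an explicit metric. In every dimension $4n>4$
infinitely many of them are simply connected. Their curvature grows like
$e^{2r}$ unless they are locally quaternionic hyperbolic.
\end{abstract}

\section{Introduction}

Let $M$ be a complete quaternionic K\"ahler manifold of dimension $4n$, $n>1$,
that is, a complete Riemannian manifold with holonomy in $Sp(n)Sp(1)$. Such a
metric is Einstein. Throughout the paper its scalar curvature is $-16n(n+2)$, the
value for the quaternionic hyperbolic space $\HH H^n$ with sectional curvature in
$[-4,-1]$. We write $\lambda_1(M)$ for the bottom of the $L^2$-spectrum of the
Laplacian on functions.

A large value of $\lambda_1$ restricts the ends of a manifold. Li and Wang
\cite{LW1} proved that if $\lambda_1$ is as large as a negative lower bound on
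the Ricci curvature allows, and the dimension is at least $4$, then there is only
one end or the manifold is a warped product cusp. They obtained a K\"ahler
version in \cite{LW2}. The quaternionic case is due to Kong, Li and Zhou
\cite{KLZ}. They showed that $\lambda_1(M)\le(2n+1)^2$, and that in the case of
equality either $M$ has one end or it is diffeomorphic to $\R\times N$ with $N$
compact. If the curvature is bounded, they identified $N$ as a quotient of the
quaternionic Heisenberg group and $M$ as a quotient of $\HH H^n$. For unbounded
curvature their theorem does not say which $N$ occur.

This leaves two problems:

{\bf A.} Find all $M$ with more than one end and $\lambda_1(M)=(2n+1)^2$.

{\bf B.} Find the weakest growth condition on the curvature which forces such an
$M$ to be a quotient of $\HH H^n$.

Problem {\bf A} is solved in Theorem~\ref{main}. The manifolds are the quotients,
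by finite subgroups of $SO(3)$, of
$$\R\times\widehat N,\qquad
g=dt^2+e^{2t}h+e^{4t}(\eta_1^2+\eta_2^2+\eta_3^2).$$
Here $\widehat N$ is a principal $3$-torus bundle over a compact hyper-K\"ahler
orbifold with metric $h$, and $(\eta_1,\eta_2,\eta_3)$ is a connection whose
curvature is twice the triple of K\"ahler forms.

These metrics are not new. Alexandrov \cite{Al} found them locally and
characterized them by an equation for a closed $1$-form of constant length; we use
this characterization in Proposition~\ref{local}. Complete versions on torus
bundles were studied by Fowdar \cite{F}, and by Cort\'es \cite{C}, who used them
to produce ends of finite volume.

The main point of the present paper is the passage from the local form to the
global one. The local theory gives a $3$-dimensional foliation of $N$ whose
tangent bundle is flat, with monodromy in $SO(3)$. A priori the leaves need not be
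closed and the monodromy may be infinite. In Theorem~\ref{compact} we exclude both
possibilities by a transverse version of the splitting argument of Cheeger and
Gromoll \cite{CG}. The same structures appear in \cite{IMV} as quaternionic
contact Einstein structures of zero scalar curvature, where the regular ones are
shown to fibre over locally hyper-K\"ahler manifolds. With trivial monodromy they
are the degenerate $3$-$(\alpha,\delta)$-Sasakian structures of \cite{GRS}, and a
Bochner technique for them is developed in \cite{R}.

Problem {\bf B} is solved in Theorem~\ref{growth}: it is enough that the curvature
is $o(e^{2r})$ on balls of radius $r$. By Theorem~\ref{examples} the condition
$O(e^{2r})$ is not enough in any dimension. Manifolds with one end are not
classified here; see Remark~2.

\section{Preliminaries}

In all formulae $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. Our conventions
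are $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ for $1$-forms and
$\Delta=\mathrm{div}\,\mathrm{grad}$. All manifolds are connected.

Let $S^2H$ be the parallel bundle of endomorphisms which defines the quaternionic
structure of $M$. Let $I_1,I_2,I_3=I_1I_2$ be a local frame of it consisting of
anticommuting orthogonal almost complex structures, and put
$\Omega_a=g(I_a\cdot,\cdot)$. There are $1$-forms $\alpha_a$ such that
\begin{equation}\label{conn}
\nabla I_a=\alpha_c\otimes I_b-\alpha_b\otimes I_c,\qquad
d\alpha_a+\alpha_b\wedge\alpha_c=4\Omega_a .
\end{equation}
The second equation expresses the curvature of $S^2H$ in our normalization
\cite[Lemma 3.2]{Al}.

The curvature tensor of $M$ is $R=R^0+R'$, where $R^0$ is the curvature tensor of
$\HH H^n$ and $R'$ has the symmetries of a hyper-K\"ahler curvature tensor
\cite[Chapter 14]{B}. For a unit vector $\xi$ put
$$\cV_\xi=\mathrm{span}\{I_1\xi,I_2\xi,I_3\xi\},\qquad
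\cH_\xi=(\R\xi\oplus\cV_\xi)^\perp .$$
The tensor $R'$ does not contribute to the traces of the Jacobi operator over these
two spaces, so that
\begin{equation}\label{traces}
\mathrm{tr}_{\cV_\xi}R(\cdot,\xi)\xi=-12,\qquad
\mathrm{tr}_{\cH_\xi}R(\cdot,\xi)\xi=-(4n-4).
\end{equation}

We use two integrability criteria, both recalled in \cite[Lemma 3.1]{Al}. An
almost hyper-Hermitian structure with closed K\"ahler forms is hyper-K\"ahler
(Hitchin \cite{H}). An almost quaternionic Hermitian structure in dimension
$4n>4$ is quaternionic K\"ahler if locally
$d\Omega_a=\alpha_c\wedge\Omega_b-\alpha_b\wedge\Omega_c$ for some $1$-forms
$\alpha_a$ (Swann \cite{Sw}).

From \cite{KLZ} we need the following statement.

\begin{theo}\label{klz}
{\rm\cite{KLZ}} We have $\lambda_1(M)\le(2n+1)^2$. If equality holds and $M$ has
more than one end, then $M=\R\times N$ with $N$ compact, and in suitable local
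coframes $e^1,\dots,e^{4n-1}$ of $N$ the metric is
$$dt^2+e^{4t}\sum_{i\le3}(e^i)^2+e^{2t}\sum_{i>3}(e^i)^2 .$$
In particular, $|\nabla t|=1$ and $\Delta t=4n+2$.
\end{theo}

\section{Null structures and their cusps}

\noindent{\bf Definition} A {\it null structure} on a manifold $N$ of dimension
$4n-1$ is a $1$-form $\eta$ with values in a flat oriented Euclidean vector bundle
of rank $3$, subject to the following conditions. Let $\eta_1,\eta_2,\eta_3$ be its
components in a local parallel oriented orthonormal frame, and let
$\omega_a=\frac12d\eta_a$.

i) The $\eta_a$ are pointwise independent, and the $\omega_a$ have a common kernel
$\cV$ which is complementary to $\cH=\ker\eta$.

ii) On $\cH$ we have $\omega_a=h(I_a\cdot,\cdot)$ for a positive definite metric
$h$ and anticommuting orthogonal complex structures $I_1,I_2,I_3=I_1I_2$.

\noindent The holonomy $\rho:\pi_1(N)\to SO(3)$ of the flat bundle is the
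{\it monodromy} of the structure.

\vspace{3mm}
The forms $\omega_a$ determine $I_a$ and $h$, because
$\omega_c=\omega_a(I_b\cdot,\cdot)$ and $h=\omega_b(\cdot,I_b\cdot)$. We extend $h$
by zero on $\cV$ and give $N$ the metric $g_N=h+\sum\eta_a^2$.

Let $\xi_1,\xi_2,\xi_3$ be the local frame of $\cV$ dual to the $\eta_a$. By
Cartan's formula the flow of each $\xi_a$ preserves $\eta_1,\eta_2,\eta_3$, and
hence everything defined by them. So the $\xi_a$ are commuting orthonormal Killing
fields, and $\cV$ is tangent to a totally geodesic Riemannian foliation. The
tensors $h$ and $\omega_a$ descend to the local leaf spaces, which are
hyper-K\"ahler by Hitchin's criterion and in particular Ricci flat. Since the
leaves are minimal, the Laplacian of a function which is constant on them can be
computed on the local leaf spaces.

The {\it cusp} over $N$ is $C(N)=\R\times N$ with the metric
\begin{equation}\label{metric}
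g=dt^2+e^{2t}h+e^{4t}\sum\eta_a^2 .
\end{equation}

\vspace{2mm}
\noindent{\bf Example 1} Let $h^0$, $\omega_a^0$ be the constant hyper-K\"ahler
structure of $\R^{4n-4}$, and let $\kappa_a^0$ be the contraction of $\omega_a^0$
with the position vector, so that $d\kappa_a^0=2\omega_a^0$. The forms
$dz_a+\kappa_a^0$ define a left invariant null structure on the quaternionic
Heisenberg group $\mathcal N=\R^{4n-4}\times\R^3$. Its cusp is $\HH H^n$ in
horospherical coordinates.

\vspace{3mm}
\noindent{\bf Example 2} Let $(B,h,\omega_a)$ be a compact hyper-K\"ahler orbifold
of dimension $4n-4$ and let $\Lambda\subset\R^3$ be a lattice. Let $N\to B$ be a
principal $\R^3/\Lambda$-bundle, in the orbifold sense, with smooth total space
and with a connection $\eta$ of curvature $2(\omega_1,\omega_2,\omega_3)$. Then
$\eta$ is a null structure with trivial monodromy. We call $N$ a {\it
hyper-K\"ahler torus bundle}.

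If $B$ is a manifold, such a bundle exists exactly when the classes $[\omega_a]$
span a rational subspace of $H^2(B,\R)$. Indeed, these classes are independent, so
rationality means that the periods of $2(\omega_1,\omega_2,\omega_3)$ form a
lattice, and we can take this lattice for $\Lambda$.

\vspace{3mm}
The first assertion of the next proposition is \cite[Theorem 5.6]{Al} in different
coordinates. Let $R^h$ be the curvature of the local leaf spaces, pulled back as a
covariant $4$-tensor.

\begin{prop}\label{cusp}
The cusp $C(N)$ is quaternionic K\"ahler with scalar curvature $-16n(n+2)$, and
\begin{equation}\label{weyl}
R'=e^{2t}R^h,\qquad |R'|_g=e^{-2t}|R^h|_h .
\end{equation}
\end{prop}

\begin{pf}
The forms
$\Omega_a=e^{2t}\omega_a+e^{2t}dt\wedge\eta_a+e^{4t}\eta_b\wedge\eta_c$
are the K\"ahler forms of a local almost hyper-Hermitian structure, and their span
is globally defined. Since $d\eta_a=2\omega_a$,
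$$d\Omega_a=4e^{4t}dt\wedge\eta_b\wedge\eta_c
+2e^{4t}(\omega_b\wedge\eta_c-\eta_b\wedge\omega_c)
=2e^{2t}(\eta_c\wedge\Omega_b-\eta_b\wedge\Omega_c).$$
By Swann's criterion $g$ is quaternionic K\"ahler.

Choose normal coordinates $x$ at a point of a local leaf space. As the $\omega_a$
are parallel, $h=h^0+O(|x|^2)$ and $\omega_a=\omega_a^0+O(|x|^2)$. The radial
primitive $\kappa_a$ of $2\omega_a$ is therefore $\kappa_a^0+O(|x|^3)$. The forms
$\eta_a-\kappa_a$ are closed, so locally they are $dz_a$, and $(x,z)$ are
coordinates on $N$. If $g^0$ is the metric of $\HH H^n$ from Example~1, then
$$g-g^0=e^{2t}(h-h^0)+O(|x|^3).$$
Along $x=0$ the two metrics have the same $1$-jet and the same quaternionic
structure. The difference of their curvature tensors is thus the usual linear
expression in the second derivatives of $g-g^0$, which is $e^{2t}R^h$. Since $R^h$
is Ricci flat, this gives both the scalar curvature and (\ref{weyl}).
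\end{pf}

\begin{prop}\label{spec}
If $N$ is compact, then $C(N)$ is complete, has two ends, exactly one of which has
finite volume, and $\lambda_1(C(N))=(2n+1)^2$.
\end{prop}

\begin{pf}
The function $t$ is proper and $|\nabla t|=1$, so the metric is complete. Put
$m=2n+1$. The volume element is $e^{2mt}dt\,dv_N$, which gives the assertion on the
ends. For $f=e^{-mt}u$ with compact support,
$$\int|\nabla f|^2e^{2mt}dt\,dv_N\ \ge\ \int(\partial_tu-mu)^2dt\,dv_N
=\int\bigl((\partial_tu)^2+m^2u^2\bigr)dt\,dv_N ,$$
with equality if $u$ depends only on $t$. Hence $\lambda_1\ge m^2$. The functions
$u(t)=u_0(t/k)$, $k\to\infty$, show that $\lambda_1=m^2$.
\end{pf}

\section{Compact null structures}

In this section $N$ is compact and carries a null structure. Let $P$ be a covering
of $N$ on which the monodromy is trivial. Then $P$ is complete and the $\xi_a$ are
complete Killing fields on it. Let $A$ be the closure, in the isometry group of
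$P$, of the group generated by their flows. It is a connected abelian Lie group
which acts properly and preserves the $\eta_a$. We regard its Lie algebra
$\mathfrak a$ as a space of vector fields on $P$.

\begin{lem}\label{moment}
For $Y\in\mathfrak a$ the functions $f_a=\eta_a(Y)$ are $A$-invariant and harmonic,
and $df_a=-2\omega_a(Y,\cdot)$. If they are constant, then $Y$ is a constant linear
combination of $\xi_1,\xi_2,\xi_3$.
\end{lem}

\begin{pf}
The group $A$ preserves $Y$ and $\eta_a$, so $f_a$ is invariant. The formula for
$df_a$ is Cartan's formula, and it implies the last assertion.

On a local leaf space $Y$ induces a Killing field $\bar Y$ which preserves
$I_1,I_2,I_3$. Hence $\nabla\bar Y$ commutes with them. Conjugating by $I_b$ we get
$\mathrm{tr}(I_a\nabla\bar Y)=-\mathrm{tr}(I_a\nabla\bar Y)$. Therefore
$\Delta f_a=-2\,\mathrm{tr}(I_a\nabla\bar Y)=0$.
\end{pf}

Let $\cL$ be the space of smooth $A$-invariant functions on $P$ whose differentials
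are parallel on the local leaf spaces. A unit speed geodesic $c:\R\to P$ will be
called a {\it transverse line} if $d(Ac(s),Ac(s'))=|s-s'|$ for all $s,s'$. The
proof of the next lemma follows the proof of the splitting theorem in
\cite{CG,EH}.

\begin{lem}\label{line}
For every transverse line $c$ there is $b\in\cL$ with $b(c(s))=-s$.
\end{lem}

\begin{pf}
The functions
$$b_\pm(p)=\lim_{s\to\infty}\bigl(d(p,Ac(\pm s))-s\bigr)$$
are $A$-invariant and $1$-Lipschitz. Their sum is non-negative and vanishes on $c$.
We claim that $\Delta b_\pm\le0$ in the sense of barriers. It suffices to treat
$b_+$.

Fix $p\in P$. A limit of shortest segments from $p$ to the orbits $Ac(s)$ is a unit
speed geodesic $\sigma$ with $\sigma(0)=p$ and $b_+(\sigma(s))=b_+(p)-s$ for
$s\ge0$. It follows that $\sigma$ realizes the distances between the orbits through
its points. In particular, it is tangent to $\cH$.

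Fix $s>0$ and choose a submanifold $U$ of dimension $4n-4$ which contains
$\sigma([0,s+1])$ and is transverse to the leaves. Then $(U,h)$ is locally
isometric to the leaf spaces, so it is Ricci flat and $\sigma$ is a geodesic in it.
If $u(\tau)$ is a curve in $U$, we can move $u(\tau)$ by the time one flow of
$-\sum_a\bigl(\int_0^\tau\eta_a(\dot u)\bigr)\xi_a$. This gives a curve tangent to
$\cH$ whose length is the $h$-length of $u$. Thus
$$d(Au,Au')\le d_U(u,u'),\qquad u,u'\in U .$$
So $\sigma|_{[0,s+1]}$ is minimizing in $U$, and $\sigma|_{[0,s]}$ contains no pair
of conjugate points.

Consequently, for $q\in U$ near $p$, the length $r(q)$ of the geodesic of $U$ from
$\sigma(s)$ to $q$ which is close to $\sigma$ is a smooth function of $q$. By the
Laplacian comparison, $\Delta r(p)\le(4n-5)/s$. Extend $r$ to a neighbourhood of
$p$ in $P$, constant along the local leaves. There
$$b_+\le b_+(\sigma(s))+d(\,\cdot\,,A\sigma(s))\le b_+(p)-s+r ,$$
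with equality at $p$. Since $s$ is arbitrary, the claim is proved.

By the maximum principle for barriers \cite{EH}, $b_++b_-=0$. So $b=b_+$ is
harmonic and smooth. The geodesics $\sigma$ show that $|\nabla b|=1$. Bochner's
formula on the Ricci flat leaf spaces now shows that $db$ is parallel.
\end{pf}

\begin{theo}\label{compact}
A null structure on a compact manifold $N$ has finite monodromy. The finite
covering $\widehat N$ defined by the kernel of the monodromy is a hyper-K\"ahler
torus bundle.
\end{theo}

\begin{pf}
Let $P$ be the universal covering of $N$ and $\Gamma$ its group of deck
transformations. The group $\Gamma$ acts on $\mathrm{span}\{\xi_a\}\cong\R^3$ by
the monodromy. Hence it normalizes $A$ and preserves $\cL$.

Choose $x_1,\dots,x_k\in\cL$ whose differentials are orthonormal and span $d\cL$.
Put $x=(x_1,\dots,x_k)$ and $F=x^{-1}(0)$; if $k=0$, then $F=P$. The fields
$\nabla x_i$ are complete, and the flows of their constant linear combinations
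retract $P$ onto $F$. So $F$ is a connected $A$-invariant submanifold.

For $u\in\cL$ the form $I_adu$ is parallel on the leaf spaces, hence closed, hence
exact on $P$. Its primitive is constant on the leaves and, by continuity,
$A$-invariant. Thus the span of the $\nabla x_i$ is invariant under $I_1,I_2,I_3$.

{\it Step 1. $F/A$ is compact.}
\\
Otherwise there are points $p_0,p_j\in F$ with $d(Ap_0,Ap_j)\to\infty$. A shortest
geodesic $c_j$ between these orbits is tangent to $\cH$, so it projects to
geodesics of the leaf spaces. Every $u\in\cL$ is affine along $c_j$ and takes the
same value at both ends, so it is constant on $c_j$. This property is preserved by
$\Gamma$. Move the midpoints of the $c_j$ into a fixed compact set by elements of
$\Gamma$ and pass to a limit. We obtain a transverse line on which every
$u\in\cL$ is constant, contrary to Lemma~\ref{line}.

{\it Step 2. $\dim A=3$.}
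\\
Let $Y\in\mathfrak a$. It is orthogonal to the $\nabla x_i$, hence also to the
$I_a\nabla x_i$. By Lemma~\ref{moment}, $df_a(\nabla x_i)=0$. So $f_a$ takes the
same values on $P$ as on $F$, and by Step~1 it attains its maximum. Being harmonic,
it is constant. Hence $\mathfrak a=\mathrm{span}\{\xi_a\}$ and $A=\R^3/\Lambda$,
where $\Lambda$ is a discrete subgroup invariant under the monodromy.

{\it Step 3. If $\dim F>3$, the monodromy is finite.}
\\
The action of $A$ on $F$ is proper and locally free, so $F/A$ is a compact orbifold
of positive dimension. The bundle $\cH\cap TF$ is invariant under $I_1,I_2,I_3$.
Therefore every non-zero constant combination of the $\omega_a$ induces a
symplectic form on $F/A$.

Suppose that $A$ is not compact. Then there is a surjective homomorphism
$\chi:A\to\R$; put $\chi_a=d\chi(\xi_a)$. Choose a smooth function $\psi$ on $F$
with compact support such that $\int_A\psi(y^{-1}p)\,dy=1$ for all $p\in F$, and
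let
$$\phi(p)=\int_A\chi(y)\,\psi(y^{-1}p)\,dy .$$
Then $\phi(yp)=\phi(p)+\chi(y)$. So the form $\sum\chi_a\eta_a-d\phi$ is
$A$-invariant and vanishes on the orbits, and it descends to $F/A$. Its
differential is the symplectic form $2\sum\chi_a\omega_a$, which contradicts
Stokes' theorem.

Hence $\Lambda$ is a lattice. A subgroup of $SO(3)$ which preserves a lattice is
finite.

{\it Step 4. If $\dim F=3$, the monodromy is finite.}
\\
Now $k=4n-4$, and the forms $\omega_a$ have constant coefficients in the $dx_i$.
After an orthogonal change of $x$ they are the forms $\omega_a^0$ of Example~1. As
$P$ is simply connected, $\eta_a-\kappa_a^0=dz_a$ for some functions $z_a$. The map
$(x,z):P\to\mathcal N$ is a local isometry of complete manifolds and $\mathcal N$
is simply connected, so it is an isometry.

The isometry group of $\mathcal N$ is the semidirect product of $\mathcal N$ and a
compact group of automorphisms \cite{W}. By Auslander's generalization of
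Bieberbach's theorem \cite{Au}, a discrete cocompact subgroup of such a group meets
$\mathcal N$ in a subgroup of finite index. Left translations preserve the
$\eta_a$, so the monodromy is trivial on $\Gamma\cap\mathcal N$.

{\it Step 5. The torus action.}
\\
By Steps 3 and 4 the covering $\widehat N$ is compact. Apply Lemma~\ref{moment}
with $\widehat N$ in place of $P$. The group $A$ is now a torus, and the harmonic
functions $f_a$ are constant. So $A$ is a $3$-torus with Lie algebra
$\mathrm{span}\{\xi_a\}$. It acts effectively and locally freely, the quotient is a
compact hyper-K\"ahler orbifold, and $\eta$ is a connection with curvature
$2(\omega_1,\omega_2,\omega_3)$.
\end{pf}

\section{The case of equality}

The first step is the equality case of the Laplacian comparison of \cite{KLZ}. We
include the short argument.

\begin{lem}\label{hess}
Let $t$ be a smooth function on $M$ with $|\nabla t|=1$ and $\Delta t=4n+2$. Put
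$\xi=\nabla t$ and $S=\nabla\xi$. Then $S\xi=0$, $S=2\,\mathrm{Id}$ on $\cV_\xi$,
and $S=\mathrm{Id}$ on $\cH_\xi$.
\end{lem}

\begin{pf}
The operator $S$ is symmetric and $S\xi=0$. The integral curves of $\xi$ are
complete geodesics, along which $\cV_\xi$ and $\cH_\xi$ are parallel and
$\nabla_\xi S+S^2+R(\cdot,\xi)\xi=0$. Let $p$ and $q$ be the traces of $S$ over
$\cV_\xi$ and $\cH_\xi$. By (\ref{traces}),
$$p'=12-\mathrm{tr}_{\cV_\xi}S^2\le12-\frac{p^2}{3},\qquad
q'=4n-4-\mathrm{tr}_{\cH_\xi}S^2\le4n-4-\frac{q^2}{4n-4}.$$
If $p>6$ or $q>4n-4$ at some time, then $p$ or $q$ becomes infinite in finite
backward time. So $p\le6$ and $q\le4n-4$. But $p+q=4n+2$. Thus $p$ and $q$ are
constant and both displayed inequalities are equalities. This is the equality case
of the Cauchy--Schwarz inequality, and it gives the stated form of $S$.
\end{pf}

The conclusion of Lemma~\ref{hess} says that $2\,dt$ satisfies Alexandrov's equation
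for the Lee form \cite[Proposition 3.4]{Al}. The next proposition is a global form
of \cite[Theorem 5.7]{Al}.

\begin{prop}\label{local}
Under the assumptions of Lemma~\ref{hess}, $N=t^{-1}(0)$ carries a null structure,
and the flow of $\xi$ is an isometry from $C(N)$ onto $M$.
\end{prop}

\begin{pf}
The flow of $\xi$ identifies $M$ with $\R\times N$. Put $\theta_a=g(I_a\xi,\cdot)$.
Then
$$\Omega_a=\sigma_a+dt\wedge\theta_a+\theta_b\wedge\theta_c ,$$
where $\sigma_a$ is the restriction of $\Omega_a$ to $\cH_\xi$, extended by zero.
By Lemma~\ref{hess},
$\Omega_a(S\cdot,\cdot)+\Omega_a(\cdot,S\cdot)=2\Omega_a+2\theta_b\wedge\theta_c$.
With (\ref{conn}) this gives
\begin{equation}\label{dtheta}
d\theta_a=\alpha_c\wedge\theta_b-\alpha_b\wedge\theta_c
+2\Omega_a+2\theta_b\wedge\theta_c .
\end{equation}

The endomorphism $J_X=\sum\theta_a(X)I_a$ does not depend on the frame. So
$D_XI=\nabla_XI-[J_X,I]$ defines a metric connection on $S^2H$. Its connection
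forms are $\beta_a=\alpha_a-2\theta_a$. By (\ref{conn}) and (\ref{dtheta}),
$$d\beta_a+\beta_b\wedge\beta_c
=4\Omega_a-2d\theta_a-2\alpha_b\wedge\theta_c+2\alpha_c\wedge\theta_b
+4\theta_b\wedge\theta_c=0 .$$
Thus $D$ is flat. In a $D$-parallel frame $\alpha_a=2\theta_a$, and (\ref{dtheta})
becomes $d\theta_a=2\sigma_a+2\,dt\wedge\theta_a$. Hence the forms
$$\eta_a=e^{-2t}\theta_a,\qquad \omega_a=e^{-2t}\sigma_a$$
satisfy $d\eta_a=2\omega_a$. Both vanish on $\xi$, so they are invariant under its
flow and come from $N$. They define a null structure with values in the flat bundle
$(S^2H|_N,D)$. The metric $h$ determined by the $\omega_a$ is $e^{-2t}$ times the
restriction of $g$ to $\cH_\xi$. So $g$ has the form (\ref{metric}).
\end{pf}

\begin{theo}\label{main}
For a complete quaternionic K\"ahler manifold $M$ of dimension $4n>4$ and scalar
curvature $-16n(n+2)$ the following are equivalent.

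i) $M$ has more than one end and $\lambda_1(M)=(2n+1)^2$.

ii) $M$ is isometric to the cusp over a compact manifold with a null structure.

iii) $M$ is isometric to $C(\widehat N)/G$, where $\widehat N$ is a hyper-K\"ahler
torus bundle and $G$ is a finite subgroup of $SO(3)$ which acts freely on
$\widehat N$ and transforms $(\eta_1,\eta_2,\eta_3)$ by the standard
representation.

Every $\widehat N$ and $G$ as in iii) give such a manifold.
\end{theo}

\begin{pf}
That i) implies ii) follows from Theorem~\ref{klz} and Proposition~\ref{local}. By
Theorem~\ref{compact}, ii) implies iii), with $G$ the monodromy group. For any
$\widehat N$ and $G$ as in iii), the compact manifold $\widehat N/G$ inherits a
null structure. By Propositions~\ref{cusp} and~\ref{spec}, its cusp
$C(\widehat N)/G$ is a complete quaternionic K\"ahler manifold with the required
scalar curvature, and it satisfies i).
\end{pf}

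\begin{theo}\label{growth}
Let $M$ be as in Theorem~\ref{main}~i). Fix $o\in M$ and let $\kappa(r)$ be the
maximum of $|R|$ on the closed ball of radius $r$ about $o$. Then either $M$ is
covered by $\HH H^n$, or there is a constant $C>0$ such that
$$C^{-1}e^{2r}\le\kappa(r)\le Ce^{2r},\qquad r\ge0 .$$
In particular, $M$ is covered by $\HH H^n$ if
$\liminf_{r\to\infty}e^{-2r}\kappa(r)=0$.
\end{theo}

\begin{pf}
Write $M=C(N)$ with $N$ compact. If $R^h=0$, then $R=R^0$ by (\ref{weyl}), and $M$
is covered by $\HH H^n$.

Otherwise choose $p\in N$ with $R^h_p\ne0$. The distance from $o$ to $(-s,p)$ is at
most $s$ plus a constant, for $s\ge0$. On the ball of radius $r$ the function $|t|$
is at most $r$ plus a constant. Since $|R^0|$ is a positive constant and $R'$ is
orthogonal to $R^0$, both inequalities follow from (\ref{weyl}).
\end{pf}

To distinguish the examples we use the following observation.

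\begin{lem}\label{isom}
Let $N$ and $N'$ be compact. Every isometry $C(N)\to C(N')$ has the form
$(t,p)\mapsto(t+t_0,\varphi(p))$, where $\varphi^*h'=e^{-2t_0}h$. In particular,
$\varphi$ maps leaves to leaves and induces a homothety of the leaf spaces.
\end{lem}

\begin{pf}
Let $c$ be a ray with $t(c(s))\to-\infty$. The function $s+t(c(s))-t(c(0))$ is
non-decreasing and vanishes at $s=0$. It is bounded by the diameter of the level
set of $t$ through $c(s)$, which tends to zero. So it vanishes identically. Thus
the rays into the end of finite volume are exactly the integral curves of
$-\partial_t$.

An isometry therefore preserves $\partial_t$ and $dt$, and has the form
$(t,p)\mapsto(t+t_0,\varphi(p))$. It remains to compare the coefficients of
$e^{2t}$ in (\ref{metric}).
\end{pf}

\begin{theo}\label{examples}
For every $n>1$ there are infinitely many pairwise non-isometric simply connected
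manifolds of dimension $4n$ which satisfy Theorem~\ref{main}~i). None of them has
bounded curvature.
\end{theo}

\begin{pf}
We use the description of hyper-K\"ahler metrics on the K3 surface $K$ by their
periods \cite[Section 12.K]{B}. The spans of the K\"ahler classes of these metrics
fill an open dense subset of the Grassmannian of positive definite $3$-planes in
$H^2(K,\R)$. Homothetic metrics give planes in the same orbit of the orthogonal
group of $H^2(K,\mathbb Z)$, and this group acts properly discontinuously. Rational
planes are dense. Hence there are infinitely many pairwise non-homothetic
hyper-K\"ahler metrics on $K$ whose K\"ahler classes span a rational plane.

For each of them let $B$ be the product of $n-1$ copies of $K$. Let $N\to B$ be the
bundle of Example~2, with $\Lambda$ equal to the lattice of periods. Since $B$ is
simply connected, the boundary map $\pi_2(B)\to\Lambda$ is the period map, which is
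onto. So $N$ and $C(N)$ are simply connected.

By Lemma~\ref{isom} and the uniqueness of the de Rham decomposition, $C(N)$
determines the metric on $K$ up to homothety. As $K$ is not flat, the curvature of
$C(N)$ is unbounded by (\ref{weyl}).
\end{pf}

\noindent{\bf Remarks}

{\bf 1)} Only the local results of \cite{Al} are used above. The last section of
the arXiv version of that paper asserts that the metrics (\ref{metric}) are never
complete. The argument there takes commutative subalgebras of $\mathfrak{so}(1,4)$
to be at most $2$-dimensional, whereas the translations of a horosphere form one of
dimension $3$. Proposition~\ref{spec}, like \cite{F,C}, gives complete examples.

{\bf 2)} The assumption on the ends cannot be omitted from Theorem~\ref{main}. If
$N$ is complete and not compact, then $C(N)$ is complete and has one end. The proof
of Proposition~\ref{spec} and Theorem~\ref{klz} still give
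$\lambda_1(C(N))=(2n+1)^2$. For instance, one can take $N=B\times\R^3$, where $B$
is any complete hyper-K\"ahler manifold with exact K\"ahler forms.

\end{document}
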